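\documentclass[onecolumn,12pt,journal,final]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{A Short Proof of the Achievable Delivery Time in Cache-Aided Partially Connected Linear Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the theorem of Xu, Tao, and Zheng on the normalized delivery time (NDT) of the $(K+L-1)\times K$ linear network with transmitter and receiver caches. The original proof builds two schemes, one based on interference alignment and one on interference neutralization. For small transmitter cache size, we use a single precoding rule: each subfile is sent as a polynomial in the channel gains of certain receivers, and is decoded by interpolation. No virtual receivers or multicast messages are involved. For large transmitter cache size, we show that the second scheme is unnecessary. Inverting one triangular matrix and sharing memory with the first scheme always gives an NDT at least as small. The theorem is recovered for all parameters, along with its multiplicative gap of 2 and its optimality region.
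\end{abstract}

\begin{IEEEkeywords}
Coded caching, partially connected network, interference alignment, memory sharing.
\end{IEEEkeywords}

\section{Introduction}
A cache helps a wireless network in two ways. It removes traffic, and it provides side information with which the remaining traffic can be sent faster. Maddah-Ali and Niesen quantified the second effect for receiver caches in \cite{MN} and for transmitter caches in \cite{MNtx}. Sengupta, Tandon, and Simeone \cite{STS} introduced the normalized delivery time (NDT) to measure the resulting latency. Fully connected networks with caches on both sides were then treated by zero-forcing in \cite{NMA}, by interference alignment in \cite{HND}, and by combinations of the two in \cite{XTL,RGT}.

Xu, Tao, and Zheng \cite{XTZ} studied the linear network in which every receiver hears $L$ consecutive transmitters. Their main result \cite[Theorem 4]{XTZ} bounds the NDT when each transmitter stores a fraction $p/L$ of the library and each receiver a fraction $q/L$. It is proved by a \emph{basic} scheme for $p=1$ and a separate \emph{enhanced} scheme for $p\ge2$. Cheng \emph{et al.} \cite{CXHZW} later matched or improved the values of the enhanced scheme by means of multiple-antenna placement delivery arrays. Their schemes do not in general reach the value of the basic scheme.

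In this paper, we reprove the whole of \cite[Theorem 4]{XTZ}, restated as Theorem~\ref{thm:main} below. The argument is simplified in two places.
\begin{itemize}
\item For $p=1$, we send every subfile as a polynomial in the channel gains. After cached terms are removed, a receiver tells wanted terms from unwanted ones by their degree. The NDT is then a count of monomials.
\item For $p\ge2$, we dispense with the enhanced scheme. The values it was built to attain lie on or above the chord that joins the case $p=1$ to an interference-free point. Its cache placement, beamformer design, and scheduling are thus replaced by the inequality $p+q<L(q+1)$, valid whenever $p+q<L$.
\end{itemize}

The tools are known. The cache placement is that of the basic scheme in \cite{XTZ}, which builds on \cite{MN}. Alignment along monomials in the gains is due to Cadambe and Jafar \cite{CJ} (see also \cite{MGMK}), and the dimension count we reach is that of \cite{HND,XTZ}. Subtracting cached symbols from the received signal is used in \cite{NMA,XTZ} and is combined with alignment in \cite{RGT}. Memory sharing between alignment and full cooperation appears in \cite{STS} for a $2\times2$ network without receiver caches. Sharing between full transmitter caches and full receiver caches appears in \cite{XTL} and in the justification of \cite[Theorem 5]{XTZ}. Our contribution is the direct form of the scheme for $p=1$ and the reduction of all other cases to it.

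Section~\ref{sec:model} gives the model. Sections~\ref{sec:small} and~\ref{sec:large} treat small and large transmitter caches. Section~\ref{sec:ext} covers two related networks, and Section~\ref{sec:concl} concludes. The appendices supply two routine steps whose details \cite{XTZ} omits, namely the treatment of noise and the cut-set bound.

Notations: $[a:b]=\{a,a+1,\ldots,b\}$. Logarithms are to base 2, and $\binom{a}{b}=0$ if $b>a$.

\section{System Model}\label{sec:model}
\subsection{Network Model}
We use the model of \cite{XTZ}. Let $1\le L\le K$. The receivers are indexed by $[0:K-1]$ and the transmitters by $[0:K+L-2]$. Receiver $i$ hears the transmitters in $\cT_i=[i:i+L-1]$, and $\cR_j$ denotes the set of receivers that hear transmitter $j$. In slot $t$, receiver $i$ observes
\[
Y_i(t)=\sum_{j\in\cT_i}h_{i,j}(t)X_j(t)+Z_i(t).
\]
The noises $Z_i(t)$ are independent $\mathcal{CN}(0,1)$ variables. The complex gains $h_{i,j}(t)$ are i.i.d.\ over links and slots, have a continuous distribution, and are known to all nodes. Every transmitted codeword has average power at most $P$. Our transmitters will use only the gains of the current slot.

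\subsection{Caching and Delivery Model}
The library consists of $N\ge K$ independent uniform files $W_0,\ldots,W_{N-1}$ of $F$ bits. Before the demands and gains are known, each transmitter stores $\mu_TNF$ bits and each receiver stores $\mu_RNF$ bits, computed from the library in any way. The \emph{feasible region} is the set of $(\mu_T,\mu_R)\in[0,1]^2$ with $L\mu_T+\mu_R\ge1$.

Receiver $i$ then requests $W_{d_i}$. Given the demand $\mathbf d=(d_i)$ and the gains, each transmitter encodes its cache into $T$ channel inputs, and each receiver decodes from its outputs and its cache. A scheme is \emph{feasible} if, for almost every realization of the gains, the error probability of every receiver under every demand tends to zero as $F\to\infty$.

\subsection{Performance Metric}
\begin{definition}[\cite{STS,XTZ}]
The NDT of a feasible scheme is
\[
\tau=\lim_{P\to\infty}\limsup_{F\to\infty}\frac{\max_{\mathbf d}T}{F/\log P}.
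\]
Its infimum over feasible schemes is $\tau^*(\mu_T,\mu_R)$.
\end{definition}

The function $\tau^*$ is nonincreasing in both arguments, and $\tau^*(\mu_T,1)=0$. It is also convex, by \emph{memory sharing}: if every file is cut in the ratio $\lambda:(1-\lambda)$ and the two parts are served by two schemes in disjoint slots, then the cache sizes and the NDTs are averaged with these weights.

An \emph{$(m,S)$ linear scheme} cuts every file into $m$ equal packets, caches packets without coding, and represents each packet by one complex symbol. In each of $S$ slots, every transmitter sends a linear combination of its cached symbols, with coefficients that depend on the demand and the current gains. We require that, without noise, every receiver can almost surely express the symbols of its file as linear combinations of its $S$ outputs and its cached symbols.

\begin{lemma}\label{lem:linear}
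If an $(m,S)$ linear scheme exists at $(\mu_T,\mu_R)$, then $\tau^*(\mu_T,\mu_R)\le S/m$.
\end{lemma}

This is the usual degrees-of-freedom count, also used throughout \cite{XTZ}. A proof is in Appendix A.

\section{Achievable Scheme for Small Transmitter Cache Size}\label{sec:small}
In this section, $(\mu_T,\mu_R)=(1/L,q/L)$ with $q\in[0:L-1]$. We call $\hat i=i\bmod L$ the \emph{color} of the transmitter or receiver with index $i$. Two properties of the network will be used:
\begin{itemize}
\item[(P1)] every receiver hears one transmitter of each color;
\item[(P2)] distinct receivers that hear a common transmitter have distinct colors.
\end{itemize}
Both hold because $L$ consecutive integers are distinct modulo $L$.

\subsection{Cache Placement}
As in \cite{XTZ}, cut each file $W_d$ into $L\binom Lq$ equal subfiles $W_{d,\cQ}^{\zeta}$, where $\zeta$ is a color and $\cQ$ is a set of $q$ colors. Store $W_{d,\cQ}^{\zeta}$ at the transmitters of color $\zeta$ and at the receivers whose color is in $\cQ$. A transmitter then holds a fraction $1/L$ of the library, and a receiver holds a fraction $q/L$.

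\subsection{Content Delivery by Polynomial Interpolation}\label{sec:delivery}
We regard the gains $h_{i,j}$ as variables, which each slot evaluates at a new random point. Decoding rests on the following standard fact.

\begin{lemma}\label{lem:interp}
Let $f_1,\ldots,f_S$ be distinct monomials in the gains, and let $f_s(t)$ be the value of $f_s$ in slot $t$. Then the matrix $[f_s(t)]_{t,s=1}^{S}$ is almost surely invertible.
\end{lemma}
\begin{proof}
Different slots have different variables, so the terms $\pm\prod_t f_{\pi(t)}(t)$ of the determinant are distinct monomials for distinct permutations $\pi$. Hence the determinant is a nonzero polynomial. By induction on the number of variables, a nonzero polynomial in independent continuous random variables is almost surely nonzero.
\end{proof}

For each color $a$, let $\cG_a=\{h_{i,j}:\hat i=a,\ j\in\cT_i\}$ and $g_a=|\cG_a|$. These sets are disjoint, and they are nonempty because $L\le K$. Fix a common multiple $g$ of the numbers $g_a$ and an integer $n\ge1$. Define
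\[
\cB_a=\Big\{\prod_{h\in\cG_a}h^{e_h}: e_h\in[1:n^{g/g_a}]\Big\},\qquad
\cB_a^+=\{hf: h\in\cG_a,\ f\in\cB_a\}.
\]
Monomials in $\cB_a$ have degree at least one, those in $\cB_a^+$ have degree at least two, and
\begin{equation}\label{eq:sizes}
|\cB_a|=n^g,\qquad |\cB_a^+|\le(n^{g/g_a}+1)^{g_a}\le(n+1)^g.
\end{equation}

Put $r=L-q-1$ and cut each subfile into $n^{gr}$ packets. For a set $\cE$ of $r$ colors, list in a fixed order the $n^{gr}$ monomials $\prod_{a\in\cE}f_a$ with $f_a\in\cB_a$, the empty product being $1$. For a subfile $W$, let $W[\cE]$ be the polynomial that has the $n^{gr}$ symbols of $W$ as its coefficients on these monomials.

The delivery rule is to precode a subfile with the colors that are neither the color of its addressee nor among the colors caching it. That is, in every slot transmitter $j$ sends the current value of
\begin{equation}\label{eq:rule}
X_j=\sum_{k\in\cR_j}\ \sum_{\cQ\not\ni\hat k}W_{d_k,\cQ}^{\hat j}[\cE_{k,\cQ}],
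\qquad \cE_{k,\cQ}=[0:L-1]\setminus(\cQ\cup\{\hat k\}).
\end{equation}
All these subfiles are in its cache. The demands need not be distinct.

\begin{example}
Take the running example of \cite{XTZ}: $K=4$, $L=3$, $q=1$, and $d_k=k$. Omitting the superscript $2$ and the set braces, transmitter 2 sends
\[
X_2=W_{1,2}[0]+W_{2,1}[0]+W_{0,2}[1]+W_{2,0}[1]+W_{0,1}[2]+W_{1,0}[2].
\]
Receiver 0 removes $W_{2,0}$ and $W_{1,0}$ with its cache. Its own two subfiles arrive on $h_{0,2}\cB_1$ and $h_{0,2}\cB_2$, and the first two terms arrive in $\cB_0^+$. Transmitters 0 and 1 each bring two more wanted subfiles, and all further uncached interference also falls in $\cB_0^+$. Thus about $7n^g$ monomials occur for a file of $9n^g$ packets, which gives the NDT $7/9$.
\end{example}

In general, fix a receiver $i$ of color $a$. Its noiseless output is the sum of the terms
\[
h_{i,j}\,W_{d_k,\cQ}^{\hat j}[\cE_{k,\cQ}],\qquad j\in\cT_i,\quad k\in\cR_j,\quad \cQ\not\ni\hat k.
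\]
It knows the terms with $a\in\cQ$ and subtracts them. The terms with $a\notin\cQ$ are of two kinds.

\emph{1) Wanted terms ($k=i$).} By (P1), these contain every subfile that the receiver lacks. Since $a\notin\cE_{i,\cQ}$, each of their monomials has degree \emph{exactly one} in $\cG_a$. Such a monomial determines $j$, because $h_{i,j}$ is its only variable from $\cG_a$. It also determines $\cQ$, which is the set of colors whose gains do not occur in it. Hence the $L\binom{L-1}{q}n^{gr}$ wanted symbols lie on distinct monomials.

\emph{2) Unwanted terms ($k\ne i$).} By (P2), $\hat k\ne a$, so $a\in\cE_{k,\cQ}$. Each monomial is now the product of an element of $\cB_a^+$ and one element of $\cB_b$ for every $b\in\cE_{k,\cQ}\setminus\{a\}$. It has degree \emph{at least two} in $\cG_a$, so it differs from all wanted monomials. There are $\binom{L-1}{q+1}$ sets of $r$ colors that contain $a$. By \eqref{eq:sizes}, each of these sets accounts for at most $(n+1)^{gr}$ monomials in total over all $j$, $k$, and $\cQ$.

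The remaining signal is therefore a polynomial on a known set of at most
\[
S_n=L\binom{L-1}{q}n^{gr}+\binom{L-1}{q+1}(n+1)^{gr}
\]
monomials, and every wanted symbol is one of its coefficients. By Lemma~\ref{lem:interp}, $S_n$ slots suffice to solve for all coefficients. This is an $(L\binom Lq n^{gr},S_n)$ linear scheme. Applying Lemma~\ref{lem:linear} and letting $n\to\infty$ gives
\begin{equation}\label{eq:small}
\tau^*\Big(\frac1L,\frac qL\Big)\le\frac{L\binom{L-1}{q}+\binom{L-1}{q+1}}{L\binom Lq}
=\frac{L-q}{L}\Big(1+\frac{L-q-1}{L(q+1)}\Big).
\end{equation}

\subsection{Achievable NDT}
Rearranging \eqref{eq:small} and using the monotonicity and convexity of $\tau^*$, we obtain \cite[Theorem 1]{XTZ}.

\begin{theorem}[Achievable NDT-1]\label{thm:small}
For $\mu_T\ge1/L$ and $q\in[0:L-1]$,
\[
\tau^*\Big(\mu_T,\frac qL\Big)\le\frac{\big(L-1+\frac{L}{q+1}\big)(L-q)}{L^2}.
\]
On the whole feasible region, $\tau^*\le\tau_{\mathrm{A1}}$, where $\tau_{\mathrm{A1}}$ is the lower convex envelope of these values and the value $0$ on the edge $\mu_R=1$.
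\end{theorem}

\section{Memory Sharing for Large Transmitter Cache Size}\label{sec:large}
We now treat $(\mu_T,\mu_R)=(p/L,q/L)$ with $p\in[2:L]$ and $q\in[0:L-1]$.

\subsection{The Case $p+q\ge L$}
At $(\mu_T,\mu_R)=(1,0)$, every transmitter holds the library. Let only transmitters $0,\ldots,K-1$ be active. Their $K\times K$ channel matrix $\mathbf H$ is upper triangular, and its diagonal entries $h_{i,i}$ are almost surely nonzero. Sending $\mathbf H^{-1}\mathbf x$, where $x_i$ is the symbol wanted by receiver $i$, is a $(1,1)$ linear scheme. Thus $\tau^*(1,0)\le1$. Since $\tau^*(0,1)=0$, convexity and monotonicity give
\begin{equation}\label{eq:free}
\tau^*(\mu_T,\mu_R)\le1-\mu_R\qquad\text{if }\mu_T+\mu_R\ge1.
\end{equation}

\subsection{The Case $p+q<L$}
Keep $q$ fixed, and share memory between the transmitter cache sizes $1/L$ and $(L-q)/L$. The weight of the first is $\lambda=\frac{L-p-q}{L-q-1}\in(0,1)$, since $p=\lambda+(1-\lambda)(L-q)$. By \eqref{eq:small} and \eqref{eq:free},
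\begin{equation}\label{eq:chord}
\tau^*\Big(\frac pL,\frac qL\Big)
\le\frac{L-q}{L}\Big(1+\frac{L-p-q}{L(q+1)}\Big)
<\frac{L-q}{L}\Big(1+\frac{L-p-q}{p+q}\Big)
=\frac{L-q}{p+q},
\end{equation}
where the strict inequality holds because $p+q<L\le L(q+1)$.

\subsection{Achievable NDT for All Cache Sizes}
Bounds \eqref{eq:small}, \eqref{eq:free}, and \eqref{eq:chord}, together with convexity, prove the main theorem \cite[Theorem 4]{XTZ}.

\begin{theorem}[Achievable NDT-2]\label{thm:main}
For all $1\le L\le K\le N$ and $q\in[0:L-1]$,
\begin{equation}\label{eq:main}
\tau^*\Big(\frac pL,\frac qL\Big)\le
\begin{cases}
\dfrac{\big(L-1+\frac{L}{q+1}\big)(L-q)}{L^2}, & p=1,\\[3mm]
\dfrac{L-q}{\min\{p+q,L\}}, & p\in[2:L].
\end{cases}
\end{equation}
On the whole feasible region, $\tau^*\le\tau_{\mathrm{A2}}$, where $\tau_{\mathrm{A2}}$ is the lower convex envelope of these values and the value $0$ on the edge $\mu_R=1$.
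\end{theorem}

The companion results \cite[Theorems 2, 3, and 5]{XTZ} follow from a cut-set bound, as shown in Appendix B. That bound needs a single link to have finite ergodic capacity. This assumption is implicit in \cite{XTZ} and plays no role in Theorems~\ref{thm:small} and~\ref{thm:main}.

\begin{theorem}[Multiplicative Gap and Optimality]\label{thm:gap}
Suppose that $\mathbb E\log(1+|h_{0,0}(1)|^2)<\infty$. Then $\tau_{\mathrm{A1}}$ and $\tau_{\mathrm{A2}}$ are at most $(2-1/L)\tau^*$ on the feasible region. Moreover, $\tau_{\mathrm{A1}}=\tau^*=1-\mu_R$ if $\mu_R\ge\max\{1-\mu_T,1-1/L\}$, and $\tau_{\mathrm{A2}}=\tau^*=1-\mu_R$ if $\mu_T+\mu_R\ge1$.
\end{theorem}

\begin{remark}[Role of partial cooperation]
By \eqref{eq:chord}, no value in \eqref{eq:main} with $p\ge2$ and $p+q<L$ lies on the envelope. For $L=4$, $p=2$, and $q=1$, for instance, \eqref{eq:main} lists $1$ while the chord gives $27/32$. The envelope itself is not lowered, because both ends of the chord already occur in \eqref{eq:main}.
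\end{remark}

\subsection{Comparison with Other Works}
For $p=1$, the proof in \cite{XTZ} adds $2L-2$ virtual receivers with artificial channels and forms XOR messages. It then solves the resulting X-multicast channel, in the manner of \cite{HND}, by grouping the messages, attaching a random vector to each group, and citing a rank lemma from \cite{CJ}. Our scheme uses the same alignment principle, but rule \eqref{eq:rule} acts on the given network. Each wanted monomial identifies its own subfile, so none of these auxiliary objects is needed.

For $p\ge2$, the proof in \cite{XTZ} needs a second placement, a rank analysis of submatrices of the channel, a neutralization procedure iterated along the line, and, when $p+q<L$, a schedule of $\binom{L}{p+q}$ stages with further file splitting. The approach of \cite{CXHZW} needs constructions of placement delivery arrays and a Schwartz--Zippel argument. Here these are replaced by \eqref{eq:free} and \eqref{eq:chord}.

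Those constructions have merits outside the statement of Theorem~\ref{thm:main}. They avoid the long symbol extensions that \eqref{eq:chord} inherits from alignment, and \cite{CXHZW} reports smaller NDTs for some parameters with $L\nmid K$. We do not reprove these features.

\section{Extension to Circular and Heterogeneous Networks}\label{sec:ext}
\subsection{Circular Networks}
Suppose that there are $K$ transmitters, that $\cT_i$ is taken modulo $K$, and that $L$ divides $K$. Then (P1) and (P2) still hold, and so does \eqref{eq:small}. The determinant of the channel matrix contains the monomial $\prod_i h_{i,i}$, so it is almost surely nonzero and \eqref{eq:free} holds as well. Hence Theorem~\ref{thm:main} carries over, as observed in \cite{XTZ}.

\subsection{Heterogeneous Linear Networks}
Suppose that $\cT_i=[i:i+L_i-1]$, and let $L_m=\min_iL_i$. Color the transmitters modulo $L_m$ and give each of the $K$ receivers its own color, so that (P2) is trivial. The sets $\cQ$ and $\cE_{k,\cQ}$ now consist of receiver colors, and $r=K-q-1$. In \eqref{eq:rule}, let receiver $k$ be served only by its first $L_m$ transmitters, which have all $L_m$ colors. The count in Section~\ref{sec:delivery} becomes
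\[
\tau^*\Big(\frac1{L_m},\frac qK\Big)\le\frac{L_m\binom{K-1}{q}+\binom{K-1}{q+1}}{L_m\binom Kq}
=\frac{\big(L_m-1+\frac{K}{q+1}\big)(K-q)}{L_mK}
\]
for $q\in[0:K-1]$. With memory sharing, this is \cite[Proposition 1]{XTZ}.

\section{Conclusion and Future Direction}\label{sec:concl}
The achievable NDT of Xu, Tao, and Zheng follows from one polynomial precoding rule, one triangular matrix, and convexity. In particular, every transmitted bit can be stored either at a single color of transmitters or at all of them. The bound thus draws no benefit from intermediate levels of cooperation. It is natural to ask how far it can be lowered by applying alignment and neutralization to the same subfile, as \cite{MNtx,XTL} do in fully connected networks.

\section*{Appendix A: Proof of Lemma~\ref{lem:linear}}
In each slot, divide all inputs by one plus the sum of the moduli of all precoding coefficients of that slot. The receivers know this factor, so they can still decode. The power constraint now holds whenever all symbols have modulus at most $\sqrt P$. With noise, the linear decoder returns $x+z$ in place of a symbol $x$, where $z$ is almost surely finite and depends neither on the symbols nor on $P$.

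Take the symbols from the square grid of spacing $\log P$ inside the disc of radius $\sqrt P$. This alphabet has $A=P^{1-o(1)}$ points. Rounding recovers $x$ unless $|z|\ge\frac12\log P$. There are finitely many demands, receivers, and packets, so each such event has probability less than a common $\delta=\delta(P)$ that tends to zero as $P\to\infty$.

Repeat the scheme over $b$ blocks of $S$ slots, and represent each packet by a word of a length-$b$ code over this alphabet with minimum Hamming distance greater than $2\delta b$. A Hamming ball of radius $2\delta b$ has at most $2^bA^{2\delta b}$ words. Hence greedy selection \cite{Gilbert} gives such a code with at least $2^{-b}A^{(1-2\delta)b}$ words.

The blocks are i.i.d. By the strong law of large numbers, almost surely every wanted packet suffers fewer than $\delta b$ rounding errors for all large $b$, and is then decoded correctly. So the error probability tends to zero for almost every realization of the gains. Files of $m\lfloor b((1-2\delta)\log A-1)\rfloor$ bits are delivered in $bS$ slots. Letting $b\to\infty$ and then $P\to\infty$ gives the NDT $S/m$. \hfill$\square$

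\section*{Appendix B: Gap and Optimality (Proof of Theorem~\ref{thm:gap})}
We first prove the cut-set bound $\tau^*\ge1-\mu_R$, assuming $\mu_R<1$. Let $V$ be the cache of receiver 0 in a feasible scheme. The files are independent, so $\sum_dI(W_d;V)\le H(V)\le\mu_RNF$. Hence $H(W_d\mid V)\ge(1-\mu_R)F$ for some $d$. Let receiver 0 request this file.

Put $\gamma_t=\sum_{j\in\cT_0}|h_{0,j}(t)|^2$ and $c=\mathbb E\log(1+\gamma_1)<\infty$. Fix a realization of the gains for which the error probability vanishes and the running average of $\log(1+\gamma_t)$ tends to $c$. Let $P_t=\sum_{j\in\cT_0}\mathbb E|X_j(t)|^2$, so that $\sum_tP_t\le TLP$. By the Cauchy--Schwarz inequality,
\[
\mathbb E|Y_0(t)|^2\le1+\gamma_tP_t\le(1+\gamma_t)(1+P_t).
\]
Fano's inequality, the Gaussian bound on differential entropy, and concavity of the logarithm give
\[
(1-\mu_R)F-o(F)\le I(W_d;Y_0^T\mid V)\le\sum_{t=1}^T\log\mathbb E|Y_0(t)|^2
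\le T\big(c+o(1)+\log(1+LP)\big).
\]
Letting $F\to\infty$ and then $P\to\infty$ yields $\tau^*\ge1-\mu_R$.

A convex function that is at most an affine function at the vertices of a polygon is at most that function on the whole polygon. We apply this to three polygons. Each has the vertices $(0,1)$ and $(1,1)$, where both envelopes vanish.
\begin{itemize}
\item The feasible region has the further vertices $(1/L,0)$ and $(1,0)$. At these, both envelopes are at most $2-1/L$. So both are at most $(2-1/L)(1-\mu_R)$ on the region.
\item The region $\mu_R\ge\max\{1-\mu_T,1-1/L\}$ has the further vertices $(1/L,1-1/L)$ and $(1,1-1/L)$. At these, $\tau_{\mathrm{A1}}\le1/L$. So $\tau_{\mathrm{A1}}\le1-\mu_R$ on the region.
\item The region $\mu_T+\mu_R\ge1$ has the further vertex $(1,0)$, where $\tau_{\mathrm{A2}}\le1$. So $\tau_{\mathrm{A2}}\le1-\mu_R$ on the region.
\end{itemize}
Since $1-\mu_R\le\tau^*\le\min\{\tau_{\mathrm{A1}},\tau_{\mathrm{A2}}\}$, the theorem follows. \hfill$\square$

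\end{document}
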